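\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}

\title{A local--global principle for perfect tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tract is perfect if vectors and covectors are orthogonal for every matroid over it. Several sufficient conditions for perfection are known. We give a criterion that is also necessary. For hyperfields, and for tracts in which $1+1-1$ is null, we show that orthogonality for graphs with at most four vertices forces a local--global principle: up to an explicit stabilization, a sum is null if and only if it is null at every real, tropical and ring place. This classifies the perfect tracts of these two kinds whose null set is stable. For finite hyperfields we need no stability hypothesis. We determine the null set of a perfect one up to finitely many sums, and deduce that perfection is decidable.
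\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Linear subspaces, oriented matroids and valuated matroids share a basic property: every vector is orthogonal to every covector. Following Dress and Wenzel \cite{DW}, a coefficient system over which this always holds is called {\bf perfect}. Over a perfect tract, weak and strong matroids coincide \cite{BB}.

Perfection has been proved for successively larger classes: partial fields and doubly distributive hyperfields \cite{BB}, stringent hyperfields \cite{BP}, and strongly fused tracts \cite{BZ}. None of these conditions is necessary. Baker and Zhang \cite{BZ} note that theirs is not even preserved by products, and they ask for a natural condition that is.

This paper addresses the converse question of what a perfect tract must look like. Starting from nothing but orthogonality, we construct orderings, valuations and rings, and we show that they control the null set. The only matroids needed for this are those of graphs with at most four vertices. For stable hyperfields, and for stable tracts of characteristic one, the outcome is a complete classification (Corollary~\ref{cor:class}). For finite hyperfields it is a decision procedure (Theorem~\ref{thm:finite}).

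\subsection{Tracts and perfection}

A {\bf tract} $F=F^\times\cup\{0\}$ consists of an abelian group $F^\times$ and a {\bf null set} $N_F$. The null set is an ideal of the group semiring $\N[F^\times]$ with $1\notin N_F$, and there is a unique element $-1\in F^\times$ with $1+(-1)\in N_F$.\footnote{In \cite{BB,BZ} the null set need not be closed under addition, but for a perfect tract it always is. Given null sums $\alpha,\beta$, their terms form a vector of $U_{1,a}\oplus U_{1,b}$, where $a$ and $b$ are the numbers of terms. Pairing it with the all-ones covector gives $\alpha+\beta$.}

Elements of $\N[F^\times]$ are called {\bf sums}, and their {\bf terms} are counted with multiplicity. We write $-\alpha$ for $(-1)\alpha$ and put
\[
\theta:=1+(-1)\in N_F .
\]
Nothing cancels in $\N[F^\times]$: the sum $\alpha-\alpha=\theta\alpha$ is null, but it is not zero. Note that $-\theta=\theta$.

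A hyperfield $H$ is regarded as a tract, a sum being null when its hypersum contains $0$.

\begin{df}
A tract $F$ {\bf has sums} if for all $x,y\in F^\times$ there is $z\in F$ with $x+y-z\in N_F$. It has {\bf characteristic one} if $1+1-1\in N_F$.
\end{df}

Every hyperfield has sums. Every tract that receives a morphism from the sign hyperfield has characteristic one.

All $F$-matroids are strong in the sense of \cite{BB}, and the involution on $F$ is trivial. For $X,Y\in F^E$ put $X\cdot Y=\sum_e X(e)Y(e)$. A {\bf vector} of an $F$-matroid is an $X$ with $X\cdot D\in N_F$ for all cocircuits $D$. A {\bf covector} is a $Y$ with $C\cdot Y\in N_F$ for all circuits $C$. The matroid is perfect if $X\cdot Y\in N_F$ for all such $X$ and $Y$, and $F$ is perfect if every $F$-matroid is.

\subsection{The Tellegen axiom}

A {\bf graph} is a finite directed multigraph without loops. Let $X$ and $Y$ assign a sum to each edge.

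The {\bf cut sum} of $X$ at a vertex set $S$ adds $X(e)$ for the edges leaving $S$ and $-X(e)$ for the edges entering $S$. The {\bf cycle sum} of $Y$ around a cycle adds $Y(e)$ for the edges traversed forwards and $-Y(e)$ for those traversed backwards. We call $X$ a {\bf flow} if all its cut sums are null, and $Y$ a {\bf tension} if all its cycle sums are null.

The following axiom is named after Tellegen's theorem on electrical networks \cite{Te}.

\begin{itemize}
\item[(TA)] If $X$ is a flow and $Y$ is a tension on a graph with at most four vertices, then $X\cdot Y\in N_F$.
\end{itemize}

\begin{prop}\label{prop:TA}
Over a perfect tract, $X\cdot Y$ is null for every flow $X$ and tension $Y$ on any graph. In particular, perfect tracts satisfy (TA).
\end{prop}

\subsection{Places}

Let $\cO$ be a submonoid of $F^\times$ containing $-1$, and let $\cO^\times$ be its group of units. Write $x\preceq y$ if $x/y\in\cO$, and $x\prec y$ if moreover $y/x\notin\cO$. This preorder need not be total. A term $x$ of a sum is {\bf maximal} if no term is $\succ x$.

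\begin{df}
Let $T$ be a subgroup of $\cO^\times$ with $\cO^\times=T\cup -T$. A sum is {\bf null at} $(\cO,T)$ if, for each maximal term $x$, some other term lies in $-Tx$. The pair $(\cO,T)$ is an {\bf order place} of $F$ if every element of $N_F$ is null at it.

An order place is {\bf real} if $-1\notin T$, and {\bf tropical} if $T=\cO^\times$. A {\bf valuation} is a tropical place whose preorder is total.
\end{df}

\begin{df}
Let $\cO$ be a valuation, $R$ a nonzero commutative ring, and $\rho:\cO\to R$ a homomorphism of multiplicative monoids. A nonzero sum $\sum x_i$ with maximal term $m$ is {\bf null at} $(\cO,\rho)$ if it is null at the valuation and $\sum\rho(x_i/m)=0$. The zero sum also counts as null. The pair $(\cO,\rho)$ is a {\bf ring place} of $F$ if every element of $N_F$ is null at it.
\end{df}

A {\bf place} is an order place or a ring place. We say that $F$ satisfies the {\bf Hasse principle} if every sum that is null at all places belongs to $N_F$.

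Each place $v$ defines a {\bf local tract} $F_v$. Its unit group is $F^\times/T$ for an order place, and $F^\times/\{u\in\cO^\times:\rho(u)=1\}$ for a ring place. Its null sums are those that are null at $v$. The Hasse principle says that $F$ embeds in $\prod_v F_v$ with the induced null set.

\begin{ex}
Partial fields satisfy the Hasse principle, by means of a single ring place with $\cO=F^\times$. By \cite{BS}, a stringent hyperfield is an extension of the sign hyperfield, the Krasner hyperfield or a field by a totally ordered group. It is therefore a local tract, for a real, tropical or ring place respectively. The Hasse principle passes to products, since places of the factors pull back.
\end{ex}

\begin{ex}\label{ex:krasner}
Let $K$ be a valued field and $\mathfrak a$ a proper ideal of its valuation ring. In Krasner's hyperfield $K/(1+\mathfrak a)$ \cite{Kr}, a sum $\sum x_i$ with maximal term $m$ is null if and only if its value in $K$ lies in $m\mathfrak a$. So this hyperfield is the local tract of a ring place.
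\end{ex}

\begin{ex}\label{ex:Si}
Let $F^\times=\{\pm1,\pm i\}$, and call a sum null if its set of terms is closed under negation. This is the local tract of the real place $\cO=\{\pm1\}$, $T=\{1\}$. It has no real place with a total preorder.
\end{ex}

\begin{thm}\label{thm:easy}
Let $F$ be any tract, and let $X$ be a vector and $Y$ a covector of an $F$-matroid. Then $X\cdot Y$ is null at every place. Consequently, a tract satisfying the Hasse principle is perfect.
\end{thm}

\subsection{The local--global principle}

\begin{df}
A sum $\alpha$ is {\bf stably null} if there is an integer $k\geq1$ such that $k\alpha\in N_F$ and $\alpha+k\theta\alpha'\in N_F$ for every $\alpha'$ obtained from $\alpha$ by deleting one term. The tract $F$ is {\bf stable} if every stably null sum is null.
\end{df}

Every tract in which $k\alpha\in N_F$ with $k\geq 1$ implies $\alpha\in N_F$ is stable. This includes all hyperfields with $1\boxplus1=\{1\}$. More generally, it includes those in which $1\boxplus\dots\boxplus1$ is always a single nonzero element. The tracts in the three examples above are stable as well.

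Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $F$ be a tract which has sums or has characteristic one. Suppose that $F$ satisfies (TA), as it does if it is perfect. Then a sum is null at every place of $F$ if and only if it is stably null.
\end{thm}

\begin{cor}\label{cor:class}
Let $F$ be a stable tract which has sums or has characteristic one, for instance a stable hyperfield. The following are equivalent:
\begin{enumerate}
\item $F$ is perfect.
\item $F$ satisfies (TA).
\item $F$ satisfies the Hasse principle.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ are Proposition~\ref{prop:TA}, Theorem~\ref{thm:main} and Theorem~\ref{thm:easy}.
\end{proof}

We give two applications. Both use the fact that the preorder of a place is total whenever $F$ has sums (Lemma~\ref{lem:total}). Both also use that a tract of characteristic one has no ring places, since $1+1-1$ would have to vanish in $R$.

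The phase hyperfield $\mathbb P$ is known not to be perfect \cite{BB}. The first application says that it cannot be made perfect by enlarging its null set, unless a sum of $1$'s becomes null.

\begin{cor}
If a perfect tract $F$ receives a morphism from $\mathbb P$, then some nonempty sum $1+\dots+1$ is null in $F$.
\end{cor}

\begin{proof}
The tract $F$ has characteristic one. A real place of $F$ would pull back to a real place $(\cO,T)$ of $\mathbb P$. Totality would give $i\in\cO^\times$, and hence $-1=i^2\in T$, which is absurd. So every place of $F$ is tropical. The sum $1+1$ is null at every tropical place, so it is stably null.
\end{proof}

A formally real field has the {\bf strong approximation property} if any two disjoint closed sets of orderings are separated by the sign of an element. This holds if and only if every totally indefinite quadratic form is weakly isotropic \cite{ELP,Pr}.

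\begin{cor}
Let $K$ be a formally real field and $\Sigma$ its group of nonzero sums of squares. The hyperfield $K/\Sigma$ is perfect if and only if $K$ has the strong approximation property.
\end{cor}

\begin{proof}
Here $1\boxplus1=\{1\}$, and a nonzero sum is null exactly when the corresponding diagonal form is weakly isotropic. The unit group has exponent two, so $\cO$ is the whole group at every place. The real places are thus the orderings of $K$, and the tropical place only excludes one-term sums. The Hasse principle therefore says that totally indefinite forms are weakly isotropic.
\end{proof}

\subsection{Finite hyperfields}

Stability cannot simply be dropped from Corollary~\ref{cor:class}. If all sums with at least four terms are null, the tract is perfect whatever its three-term relations are \cite[Theorem 4.1]{BZ}. An example is $\mathbb F_5/\{\pm1\}$, where $1+1+1$ is stably null but not null. Le and Lowen \cite{LL} show that in almost every finite hyperfield all sums with at least four terms are null.

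For finite hyperfields, short sums turn out to be the only exceptions. Call a sum {\bf totally indefinite} if it is null at every real place. For a finite hyperfield this means that it has terms of both signs under every morphism to the sign hyperfield.

\begin{thm}\label{thm:finite}
Let $H$ be a finite hyperfield with $n$ elements which is not a field. Then $H$ is perfect if and only if both of the following hold:
\begin{enumerate}
\item Every totally indefinite sum with at least $n^3$ terms is null.
\item Every $H$-matroid on fewer than $n^3$ elements is perfect.
\end{enumerate}
In particular, there is an algorithm which decides whether a finite hyperfield is perfect.
\end{thm}

\subsection{Structure of the paper}

Section~\ref{sec:easy} proves Proposition~\ref{prop:TA} and Theorem~\ref{thm:easy}. Section~\ref{sec:ring} constructs tropical and ring places. Section~\ref{sec:real} constructs real places and proves a more precise form of Theorem~\ref{thm:main}. Finite hyperfields are treated in Section~\ref{sec:finite}. Section~\ref{sec:comparison} relates the results to earlier work and says what is left open. Throughout, $G=F^\times$.

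\section{Vectors and covectors are orthogonal at every place}\label{sec:easy}

We use the following results on an $F$-matroid $M$.

\begin{itemize}
\item[(M1)] The circuits of $M\setminus e$ are the restrictions of the circuits of $M$ that vanish at $e$. Every circuit of $M/e$ is the restriction of a circuit of $M$. The dual statements hold for cocircuits \cite{BB}.
\item[(M2)] Let $\varphi$ be a Grassmann--Pl\"ucker function of $M$, let $B$ be a basis, and let $f\notin B$. The fundamental circuit $C_f$ with $C_f(f)=1$ has $C_f(e)=\pm\varphi(B\setminus e\cup f)/\varphi(B)$ for $e\in B$ \cite{BB}.
\item[(M3)] Let $X$ be a vector and $Y$ a covector. If $X(e)=0$, they restrict to a vector and a covector of $M\setminus e$. If $Y(e)=0$, they restrict to a vector and a covector of $M/e$ \cite[Propositions 4.3 and 4.4]{An}.
\item[(M4)] If $F$ is perfect, then $X\cdot Y\in N_F$ also for vectors and covectors whose entries are sums rather than elements of $F$ \cite[Theorem 3.7]{BZ}.
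\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:TA}]
The signed cycles and bonds of a graph are the circuits and cocircuits of an $F$-matroid, since the inner product of a cycle and a bond is a multiple of $\theta$. Flows and tensions are vectors and covectors of this matroid with entries in $\N[G]$. Now apply (M4).
\end{proof}

\begin{lemma}\label{lem:total}
If $F$ has sums, the preorder of every order place is total.
\end{lemma}

\begin{proof}
Given $x,y\in G$, choose $z$ with $x+y-z\in N_F$. If $z=0$ then $y=-x$. Otherwise two of the three terms are maximal and equivalent under $\preceq$. The third is either maximal, and then equivalent to them, or lies below them.
\end{proof}

The next lemma is a variant of the painting lemma of Minty and of Bland--Las Vergnas \cite{BL}, and it is proved by the usual induction. Given an order place $(\cO,T)$, put
\[
P=\{0\}\cup\{g\in G: g\not\succ1,\ g\notin -T\},\qquad P^*=\{0\}\cup T\cup\{g\in G: g\prec 1\}.
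\]
Then $PP^*\subseteq P$. Moreover, by the definition of an order place,
\begin{equation}\label{eq:P}
1+p_1+\dots+p_r\notin N_F\qquad\text{for all }p_1,\dots,p_r\in P .
\end{equation}

\begin{lemma}\label{lem:paint}
Let $e_0$ be an element of an $F$-matroid $M$. There is either a circuit $C$ with $C(e_0)=1$ and all other entries in $P$, or a cocircuit $D$ with $D(e_0)=1$ and all other entries in $P^*$.
\end{lemma}

\begin{proof}
If $e_0$ is the only element, it is a loop or a coloop. Otherwise choose $e\neq e_0$, and suppose that the lemma fails for $M$. By (M1), $M\setminus e$ has no suitable circuit and $M/e$ has no suitable cocircuit. By induction, $M/e$ has a suitable circuit and $M\setminus e$ has a suitable cocircuit. These lift to a circuit $C$ and a cocircuit $D$ of $M$ which are as required except that $C(e)\notin P$ and $D(e)\notin P^*$. In particular $C(e)\succeq1$.

Put $z=C(e)D(e)$. The null sum $C\cdot D$ consists of $1$, $z$, and elements of $P$. By \eqref{eq:P}, $z\notin P$.

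If $z\succ1$, then $z$ is a maximal term and no other term is equivalent to it, which is impossible. So $z\in-T$. Then $D(e)\preceq1$, and $D(e)\notin P^*$ gives $D(e)\in\cO^\times\setminus T$. Hence $C(e)\in\cO^\times$, and $C(e)\notin P$ gives $C(e)\in -T$. But then $D(e)=z/C(e)\in T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
By (M3) we may assume that $X$ and $Y$ have no zero entries, and that the ground set is nonempty. Rescaling the coordinates, we may assume that $Y$ is the all-ones covector. Thus $X\cdot Y=\sum_e X(e)$.

Suppose that this sum is not null at an order place. After multiplying $X$ by a scalar, some $X(e_0)$ equals $1$ and all other entries lie in $P$. Apply Lemma~\ref{lem:paint}. In the first case $C\cdot Y$ contradicts \eqref{eq:P}. In the second case $X\cdot D$ does.

Now let $(\cO,\rho)$ be a ring place. We have just seen that $X\cdot Y$ is null at the valuation. Scale $X$ so that $1$ is a maximal entry. Note that $\rho(-1)=-1$, and that the additive extension of $\rho$ kills every null sum whose terms lie in $\cO$.

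Choose a basis $B$ for which $\varphi(B)\prod_{e\in B}X(e)$ is maximal. Let $C_f$, for $f\notin B$, and $D_e$, for $e\in B$, be the fundamental circuits and cocircuits, with $C_f(f)=D_e(e)=1$. Orthogonality gives $D_e(f)=-C_f(e)=:a_{ef}$. By (M2) and the choice of $B$, we have $a_{ef}X(f)\preceq X(e)$ whenever $a_{ef}\ne0$. So all terms of the null sums
\begin{align*}
X\cdot D_e&=X(e)+\sum_{f\notin B}a_{ef}X(f),\\
X(f)\,(C_f\cdot Y)&=X(f)-\sum_{e\in B}a_{ef}X(f)
\end{align*}
lie in $\cO$. Apply $\rho$ and add over all $e\in B$ and $f\notin B$. The terms involving $a_{ef}$ cancel, leaving $\sum_e\rho(X(e))=0$.
\end{proof}

\section{Tropical places and ring places}\label{sec:ring}

In this section and the next, $F$ satisfies (TA). A {\bf Tellegen ideal} is an ideal $I\supseteq N_F$ of $\N[G]$ for which (TA) holds when $N_F$ is replaced by $I$ throughout. Besides $N_F$ itself we shall use
\[
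N_F^{\Q}=\{\alpha: k\alpha\in N_F\text{ for some }k\geq1\}.
\]
This is a Tellegen ideal, as one sees by multiplying flows and tensions by suitable integers.

\begin{lemma}\label{lem:rules}
Let $I$ be a Tellegen ideal.
\begin{enumerate}
\item If $\alpha-\beta\in I$ and $\gamma-\delta\in I$, then $\alpha\gamma-\beta\delta\in I$.
\item If $z\in G$, $\alpha+z\in I$ and $\beta-z\in I$, then $\alpha+\beta\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take two parallel edges with flow $(\alpha,-\beta)$ and tension $(\gamma,\delta)$. For (2), apply (1) to $\alpha-(-z)$ and $1-\beta/z$.
\end{proof}

Part (1) is Dress's axiom (FR6) for fuzzy rings \cite{Dr}, and part (2) is the fusion axiom of \cite{BZ}.

\begin{df}
Let $I$ be a Tellegen ideal and $\omega$ a sum. A set $W\subseteq G$ is {\bf negligible} for $\omega$ if $\omega+\theta w\notin I$ for every $w\in\N[W]$.
\end{df}

By Zorn's lemma, every negligible set lies in a maximal one. Let $W$ be maximal. Then $W=-W$, so
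\[
\cO=\{g\in G: gW\subseteq W\}
\]
is a submonoid containing $-1$. If $x\preceq y$ and $y\in W$, then $x\in W$. We record two further facts.
\begin{itemize}
\item[(W1)] If $y\notin W$, then $\omega+\theta w+k\theta y\in I$ for some $w\in\N[W]$ and $k\geq1$.
\item[(W2)] If $x\not\succeq1$, then there is $u\in W$ with $u/x\notin W$.
\end{itemize}
The first is maximality, and the second says that $x^{-1}\notin\cO$. Since $\theta\in I$, we may enlarge $w$ and $k$ in (W1) at will. Multiplying both $\omega$ and $W$ by an element of $G$ does not change $\cO$.

\begin{lemma}\label{lem:trop}
If $W$ is a maximal negligible set, then $(\cO,\cO^\times)$ is a tropical place of $F$.
\end{lemma}

\begin{proof}
Otherwise, after scaling, there is a null sum $1+x_1+\dots+x_r$ with $x_j\not\succeq1$ for all $j$. By (W2), choose $u_j\in W$ with $u_j/x_j\notin W$. By (W1), there are $w$ and $k$ such that $\omega+\theta w+k\theta u_j/x_j\in I$ for all $j$.

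Take $r+1$ parallel edges, with
\[
X=(1,x_1,\dots,x_r),\qquad Y=(\omega+\theta w,\ k\theta u_1/x_1,\ \dots,\ k\theta u_r/x_r).
\]
These are a flow and a tension for $I$. Hence $X\cdot Y=\omega+\theta(w+ku_1+\dots+ku_r)$ lies in $I$, although $W$ is negligible.
\end{proof}

\begin{prop}\label{prop:ring}
Suppose that $F$ has sums and that $\omega+k\theta\omega\notin N_F$ for all $k$. Then there is a ring place at which $\omega$ is not null.
\end{prop}

\begin{proof}
Take $I=N_F$. The terms of $\omega$ form a negligible set, which we extend to a maximal one, $W$. By Lemmas~\ref{lem:trop} and~\ref{lem:total}, $\cO$ is a valuation. Scale so that $1$ is a maximal term of $\omega$. Then $\omega\in\N[\cO]$ and $\cO\subseteq W$.

Let $R$ be the quotient of the monoid ring $\Z[\cO]$ by the additive subgroup generated by $N_F\cap\N[\cO]$. This subgroup is an ideal. Let $\rho:\cO\to R$ be the natural map.

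If $\omega$ mapped to $0$ in $R$, we would have $\omega+\nu=\nu'$ for some $\nu,\nu'\in N_F\cap\N[\cO]$. Then $\omega+\theta\nu=\nu'+(-1)\nu$ would be null, which is impossible since $\nu\in\N[W]$. Thus $R\neq0$, the pair $(\cO,\rho)$ is a ring place, and $\omega$ is not null at it.
\end{proof}

\section{Real places and the local--global principle}\label{sec:real}

We shall deduce Theorem~\ref{thm:main} from the following statement, which applies to every tract satisfying (TA).

\begin{thm}\label{thm:precise}
Let $F$ satisfy (TA). Suppose that $\alpha$ is null at every order place and that $\alpha+k\theta\alpha\in N_F$ for some $k$. Then $\alpha$ is stably null.
\end{thm}

The main step is the construction of a real place.

\begin{prop}\label{prop:real}
Suppose that $\omega+k\theta\omega\in N_F$ for some $k$, and that $\omega\notin N_F^{\Q}$. Then there is a real place at which $\omega$ is not null.
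\end{prop}

We first fix notation for the proof. Let $I=N_F^\Q$, let $W$ be a maximal negligible set for $\omega$, and let $\cO$ be as in Section~\ref{sec:ring}. By hypothesis some term of $\omega$ lies outside $W$, and hence so does some maximal term. Scale so that this term is $1$. Then no term of $\omega$ is $\succ1$, and no element of $W$ is $\succeq1$. Put
\[
I_W=\{\alpha:\alpha+\theta w\in I\text{ for some }w\in\N[W]\}.
\]
This set is closed under addition and under multiplication by $\cO$. If $k\alpha\in I_W$ with $k\geq1$, then $\alpha\in I_W$. Finally, $\omega\notin I_W$.

\begin{lemma}\label{lem:absorb}
Let $\sigma\in\N[\cO]\,\omega$ and $y\in G\setminus W$.
\begin{enumerate}
\item $\sigma+\theta y\in I_W$.
\item If $\nu\in I_W$ has $y$ as a term, then $\sigma+\nu\in I_W$.
\item If $\sigma=\tau+\theta y$ for some sum $\tau$, then $\sigma\in I_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
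We first show that for every sum $\tau$ and every $k\geq1$,
\begin{equation}\label{eq:amp}
\tau+k\theta y\in I\quad\Longrightarrow\quad\tau+\theta y\in I .
\end{equation}
Suppose that $\tau+k\theta y$ and $j\tau+k\theta y$ lie in $I$. Write them as $(\tau+ky)-ky$ and $ky-(ky-j\tau)$. Lemma~\ref{lem:rules}(1) gives
\[
ky\,\bigl((j+1)\tau+k\theta y\bigr)\in I,
\]
and we may cancel $ky$. By induction on $j$ we get $k\tau+k\theta y\in I$, which proves \eqref{eq:amp}. Absorbing $\theta w$ into $\tau$, we see that \eqref{eq:amp} also holds for $I_W$.

(1) For $g\in\cO$ we have $y/g\notin W$. So (W1), multiplied by $g$, gives $g\omega+k\theta y\in I_W$ for some $k$. Add such relations and apply \eqref{eq:amp}.

(2) Write $\nu=\nu'+y$. By hypothesis and by (1), the sums $(\nu'+\theta w)+y$ and $(\sigma+\theta w+y)-y$ lie in $I$ for a suitable $w\in\N[W]$. Apply Lemma~\ref{lem:rules}(2).

(3) By (1), $\tau+2\theta y\in I_W$. Apply \eqref{eq:amp}.
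\end{proof}

By Zorn's lemma there is a maximal set $Q\subseteq\cO^\times$ containing $1$ such that
\begin{equation}\label{eq:Q}
q\omega\notin I_W\qquad\text{for all nonzero }q\in\N[Q].
\end{equation}
Let $T=\{t\in\cO^\times:tQ=Q\}$. We will show that $(\cO,T)$ is the required place.

\begin{lemma}\label{lem:T}
The group $T$ has the following properties.
\begin{enumerate}
\item Let $q\in\N[Q]$ be nonzero. If $x,x'\in\cO^\times$ are terms of $q\omega$, then $x\notin-Tx'$. In particular, $-1\notin T$.
\item For each $g\in\cO^\times\setminus T$ there is a nonzero $q_g\in\N[Q]$ such that $(1+g)q\omega\in I_W$ for all $q\in q_g+\N[Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x=-tx'$ with $t\in T$, then $(1+t)q\omega$ contains $x+tx'=\theta x$. By Lemma~\ref{lem:absorb}(3) it lies in $I_W$. This contradicts \eqref{eq:Q}, as $(1+t)q\in\N[Q]$. For the last assertion, take $q=1$ and $x=x'=1$.

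(2) Either $gQ\not\subseteq Q$ or $g^{-1}Q\not\subseteq Q$. Since $1+g=g(1+g^{-1})$, we may assume the former. Choose $x\in Q$ with $gx\notin Q$. By the maximality of $Q$, there are $q_0\in\N[Q]$ and $k\geq1$ with $\nu=(q_0+kgx)\omega\in I_W$. This sum has the term $gx\notin W$.

Put $q_g=q_0+kx$. For $q\in q_g+\N[Q]$, the sum $(1+g)q\omega$ has the form $\nu+\sigma$ with $\sigma\in\N[\cO]\,\omega$. Apply Lemma~\ref{lem:absorb}(2).
\end{proof}

Suppose that the edges of a graph carry labels $X(e)\in G$. The {\bf signed labels} of a cycle are $X(e)$ for its forward edges and $-X(e)$ for its backward edges. The cycle is {\bf monochromatic} if its signed labels all lie in one coset of $T$ in $\cO^\times$.

\begin{lemma}\label{lem:cycle}
Let a graph with at most four vertices be labeled by elements $X(e)\in G$. Suppose that no label is $\succ1$, that some label lies in $\cO^\times$, and that every cut sum lies in $I_W$. Then there is a monochromatic cycle.
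\end{lemma}

\begin{proof}
Suppose not. Choose $w\in\N[W]$ such that every cut sum plus $\theta w$ lies in $I$. Next to each edge, add parallel edges labeled by the terms of $\theta w$. Then $X$ becomes a flow for $I$.

Call an edge {\bf heavy} if its label lies in $\cO^\times$, and {\bf light} otherwise. The new edges are light, so there is still no monochromatic cycle. Every light edge has $X(e)\not\succeq1$.

For a light edge $e$, use (W2) to choose $u_e\in W$ with $u_e/X(e)\notin W$. Let $q$ be the sum of the $q_g$ over all $g\notin T$ of the form $\pm X(e)/X(f)$ with $e$ and $f$ heavy. Since $g=-1$ occurs, $q\neq 0$. Define
\[
Y(e)=\begin{cases} q\omega/X(e)&\text{if $e$ is heavy},\\ \theta u_e/X(e)&\text{if $e$ is light}.\end{cases}
\]

We claim that every cycle sum of $Y$ lies in $I_W$. For a cycle containing a light edge, this follows from Lemma~\ref{lem:absorb}(1). A cycle of heavy edges has two signed labels $x,x'$ with $g=x/x'\notin T$. These two edges contribute
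\[
q\omega/x+q\omega/x'=(1+g)q\omega/x,
\]
which lies in $I_W$ by Lemma~\ref{lem:T}(2). The remaining edges are absorbed by Lemma~\ref{lem:absorb}(2). This proves the claim.

The sum around a cycle of light edges lies in $I$ already. So if we add $\theta w'$ to $Y$ on each heavy edge, for a suitable $w'\in\N[W]$, we obtain a tension for $I$. Its inner product with $X$ is $rq\omega+\theta w''$, where $r\geq1$ is the number of heavy edges and $w''\in\N[W]$. This sum lies in $I$, contradicting \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We apply Lemma~\ref{lem:cycle} twice.

\medskip

{\bf Step 1:} $\cO^\times=T\cup-T$.

Suppose that $g\in\cO^\times$ lies in neither $T$ nor $-T$. Put $q=q_g+q_{-g}$, so that both $(1+g)q\omega$ and $(1-g)q\omega$ lie in $I_W$.

Consider the complete graph on the four points
\[
p_1=(1,2),\quad p_2=(2,4),\quad p_3=(3,1),\quad p_4=(4,3),
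\]
with every edge directed from left to right. Its edges split into two spanning paths,
\[
A=\{p_1p_2,\ p_1p_4,\ p_3p_4\},\qquad B=\{p_1p_3,\ p_2p_3,\ p_2p_4\}.
\]
The edges of $A$ go up and the edges of $B$ go down. Replace each edge of $A$ by parallel edges labeled by the terms of $q\omega$. Replace each edge of $B$ by parallel edges labeled by the terms of $gq\omega$.

Every nontrivial cut meets both $A$ and $B$. Its sum therefore has the form $\pm(1\pm g)q\omega+\sigma$ with $\sigma\in\N[\cO]\,\omega$, and it lies in $I_W$ by Lemma~\ref{lem:absorb}(2). So Lemma~\ref{lem:cycle} provides a monochromatic cycle.

By Lemma~\ref{lem:T}(1), this cycle traverses all its $A$-edges in the same sense, and all its $B$-edges in the same sense. If the two senses agree, or only one kind of edge occurs, the first coordinate is strictly monotone along the cycle. If they disagree, the second coordinate is. Both are impossible.

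\medskip

{\bf Step 2:} $(\cO,T)$ is a real place.

Let $x$ be a maximal term of a null sum $\nu$. Take two vertices, joined by parallel edges labeled by the terms of $\nu/x$. Lemma~\ref{lem:cycle} gives two edges whose labels lie in $\cO^\times$ and have ratio in $-T$. By Step 1, one of these labels lies in $-T$. So $\nu$ has a term in $-Tx$, and this term differs from $x$ because $-1\notin T$.

\medskip

Finally, $1$ is a maximal term of $\omega$, and by Lemma~\ref{lem:T}(1) no term of $\omega$ lies in $-T$. Thus $\omega$ is not null at $(\cO,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By Proposition~\ref{prop:real}, $k_0\alpha\in N_F$ for some $k_0\geq1$.

Write $\alpha=x+\alpha'$ with $x\in G$, and suppose that $\alpha+k\theta\alpha'\notin N_F$ for all $k$. Then the terms of $\alpha'$ lie in a maximal negligible set $W$ for $\alpha$, taken with respect to $I=N_F$. Since $\alpha$ is null at the tropical place of Lemma~\ref{lem:trop}, the term $x$ is $\preceq$ some term of $\alpha'$. So $x\in W$, and all terms of $\alpha$ lie in $W$. This contradicts the hypothesis that $\alpha+k\theta\alpha\in N_F$ for some $k$.

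Hence $\alpha+k\theta\alpha'\in N_F$ for all large $k$, and for each of the finitely many $\alpha'$. A large multiple of $k_0$ now shows that $\alpha$ is stably null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be null at every place. If $F$ has characteristic one, then $\alpha+\theta\alpha=(1+1-1)\alpha$ is null. If $F$ has sums, then $\alpha+k\theta\alpha$ is null for some $k$, by Proposition~\ref{prop:ring}. In both cases Theorem~\ref{thm:precise} applies.

Conversely, let $\alpha\ne0$ be stably null. At a real place, $\alpha$ is null because $k\alpha$ is. At a tropical place, suppose that $\alpha=x+\alpha'$ has a maximal term $x$ equivalent to no other term. Then $x$ has the same property in the null sum $\alpha+k\theta\alpha'$, which is impossible. At a ring place, $\alpha$ is thus null at the valuation. Moreover, $\alpha/m$ and $(\alpha+k\theta\alpha')/m$ have the same image in $R$, where $m$ is a maximal term of $\alpha$. So that image is zero.
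\end{proof}

\section{Perfect finite hyperfields}\label{sec:finite}

Let $H$ be a hyperfield with $n$ elements which is not a field, and let $G=H^\times$. We write $[\alpha]\subseteq H$ for the hypersum of $\alpha$.

The set $[\theta]$ contains a nonzero element. Indeed, if $[\theta]=\{0\}$ and $z,z'\in x\boxplus y$, then $[z-z']\subseteq[\theta x+\theta y]=\{0\}$, so addition would be single-valued.

Put $m=n^2$, and let $\Omega_j$ be the hypersum of $j$ copies of $1$.

\begin{lemma}\label{lem:Omega}
There is a set $\Omega$ such that $\Omega_j=\Omega$ for all $j\geq m$ and $\Omega_j\subseteq\Omega$ for all $j\geq1$. Moreover $\Omega\boxplus\Omega=\Omega$, and $\Omega\setminus\{0\}$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
Since $\Omega_{j+1}=\Omega_j\boxplus1$, the sequence is eventually periodic. Let $j\geq2$ be a large multiple of the period, and put $\Omega=\Omega_j=\Omega_{2j}=\Omega_{j^2}$. Then $\Omega\boxplus\Omega=\Omega$ and $\Omega\Omega\subseteq\Omega$.

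If $\Omega=\{0\}$, then $-1\in\Omega_{j-1}$ and hence $[\theta]\subseteq\{0\}$, which is false. So $\Omega\setminus\{0\}$ is a subgroup, and $1\in\Omega$. This gives $\Omega_i\subseteq\Omega$ for all $i\geq1$. It also gives $\Omega=\Omega_j\supseteq\Omega_{j+1}\supseteq\dots\supseteq\Omega_{2j}=\Omega$, so the sequence is eventually constant.

In particular $1\boxplus\Omega=\Omega$. Scaling, we get $x\boxplus\Omega=\Omega$ for all $x\in\Omega$.

Consider the digraph on $\Omega$ with an arc $x\to z$ whenever $z\in x\boxplus1$. The walks of length $i$ from $x$ end at the elements of $x\boxplus\Omega_i$, and this set is $\Omega$ for large $i$. So the digraph is primitive. By Wielandt's theorem \cite{Wi}, a primitive digraph with at most $n$ vertices has walks of every length $i\geq(n-1)^2+1$ between any two vertices. Hence $\Omega_{i+1}=\Omega$ for all such $i$, and $(n-1)^2+2\leq m$.
\end{proof}

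\begin{lemma}\label{lem:full}
If $H$ is perfect, then $\Omega\boxplus(-\Omega)=H$.
\end{lemma}

\begin{proof}
Suppose that $x\notin\Omega\boxplus(-\Omega)$. Then $\{1\}$ is negligible for $\omega=-x$, with $I=N_H$. Extend it to a maximal negligible set $W$. The monoid $\cO$ is a subgroup because $G$ is finite, and its preorder is total by Lemmas~\ref{lem:trop} and~\ref{lem:total}. So $\cO=G$, and $W=G$. But if $0\neq z\in[\theta]$, then $-x+\theta x/z$ is null, a contradiction.
\end{proof}

\begin{prop}\label{prop:long}
Let $H$ be perfect, and let $\alpha$ be a non-null sum with at least $n^3$ terms. Then $\alpha$ is not totally indefinite.
\end{prop}

\begin{proof}
Some element occurs at least $m$ times in $\alpha$. After scaling, $\alpha=\gamma+m\cdot1$.

If $0\in\Omega$, then $-1\in\Omega$, because $\Omega=\Omega_{m}\boxplus1$. Then $\Omega=H$ by Lemma~\ref{lem:full}, and $\alpha$ is null. So $0\notin\Omega$, and $\Omega$ is a subgroup of $G$.

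Call $mx$, for $x\in G$, a {\bf block}. Its hypersum is $x\Omega$, so repeating a block does not change a hypersum. Lemma~\ref{lem:full} has two consequences.
\begin{itemize}
\item[(B1)] Any sum containing both blocks $mx$ and $m(-x)$ is null, since $[mx-mx]=H$.
\item[(B2)] We have $x\Omega\subseteq x\Omega\boxplus y\Omega$ for all $x,y\in G$. So adding a block to a sum that already contains one can only enlarge its hypersum.
\end{itemize}
For (B2), note that $y\in x\Omega\boxplus(-x\Omega)$ gives $xu\in xu'\boxplus y$ for some $u,u'\in\Omega$, and multiply by $\Omega$.

Choose a maximal set $Q\subseteq G$ containing $1$ such that $\gamma+\sigma$ is not null, where $\sigma=\sum_{x\in Q}mx$. By (B1), $Q\cap-Q=\emptyset$. Let $T=\{t\in G:tQ=Q\}$. By maximality and (B2),
\begin{equation}\label{eq:c}
\gamma+\sigma+c\sigma\in N_H\qquad\text{for all }c\in G\setminus T.
\end{equation}

\medskip

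{\bf Step 1:} $G=T\cup-T$.

Suppose that $c$ lies in neither $T$ nor $-T$. Consider the eight points
\begin{gather*}
s=(-2,-2),\quad u_1=(-1,1),\quad u_2=(1,-1),\quad u=(3,3),\\
v=(0,0),\quad v_1=(2,4),\quad v_2=(4,2),\quad t=(5,5),
\end{gather*}
and the directed edges
\begin{align*}
A&=\{su_1,\ su_2,\ u_1u,\ u_2u,\ vv_1,\ vv_2,\ v_1t,\ v_2t\},\\
B&=\{u_1v,\ vu_2,\ v_1u,\ uv_2\}.
\end{align*}
All these edges go to the right. Those of $A$ go up, and those of $B$ go down. Hence the digraph $A\cup B$, and the digraph obtained from it by reversing $B$, are both acyclic. In each of them, $s$ is the only source and $t$ is the only sink. So in each of them, every vertex lies on a directed path from $s$ to $t$.

Add an edge $e_0$ from $t$ to $s$, and put
\[
(X(e),Y(e))=\begin{cases}(1,\ \gamma)&\text{if }e=e_0,\\ (m\cdot 1,\ \sigma)&\text{if }e\in A,\\ (mc^{-1},\ c\sigma)&\text{if }e\in B.\end{cases}
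\]

We check that $X$ is a flow. Let $S$ be a nonempty proper set of vertices. By (B1), we may assume that the $A$-edges crossing the cut all do so in one direction, and likewise the $B$-edges. The two components of $A$ are $\{s,u_1,u_2,u\}$ and $\{v,v_1,v_2,t\}$, and $B$ has edges between them in both directions. So some $A$-edge crosses the cut. Replacing $S$ by its complement if necessary, we may assume that this edge leaves $S$.

In one of the two acyclic digraphs, no edge enters $S$. Therefore $s\in S$ and $t\notin S$, and $e_0$ enters $S$. The cut sum is thus $-1+m\cdot1$ plus further blocks. It is null by (B2), since $1\in\Omega$.

We check that $Y$ is a tension. By (B1), we need only consider cycles that traverse all their $A$-edges in one sense and all their $B$-edges in one sense. By acyclicity, such a cycle contains $e_0$, which we may traverse forwards. It then leaves $s$ along a forward $A$-edge. It must also use $B$, since $s$ and $t$ lie in different components of $A$. So its sum is $\gamma+k\sigma\pm k'c\sigma$ with $k,k'\geq1$. This is null by \eqref{eq:c}.

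By Proposition~\ref{prop:TA}, $X\cdot Y=\gamma+12m\sigma$ is null. It has the same hypersum as $\gamma+\sigma$, a contradiction.

\medskip

{\bf Step 2:} $(G,Q)$ is a real place.

The set $Q$ is a union of cosets of $T$ which contains $1$ but not $-1$. By Step 1, $Q=T$.

Let $x,y\in Q$ and $z\in x\boxplus y$. Then $z\neq0$ and $z\Omega\subseteq x\Omega\boxplus y\Omega$. Hence $[\sigma+mz]\subseteq[\sigma]$, and the maximality of $Q$ gives $z\in Q$. So $Q$ is closed under hyperaddition. Therefore every nonzero null sum has terms in both $Q$ and $-Q$, as required. Together with (B2), closure also shows that $[\sigma]=Q$.

\medskip

{\bf Step 3:} Every term of $\alpha$ lies in $Q$.

The set $L=1\boxplus Q$ is a nonempty, multiplicatively closed subset of $Q$, hence a subgroup. Given $p\in Q$, choose a nonzero $z\in p\boxplus(-1)$. If $z\in Q$ then $p\in L$. If $z\in-Q$ then $1\in p\boxplus Q$, so $p^{-1}\in L$. Thus $L=Q$, and $x\boxplus Q=Q$ for all $x\in Q$.

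Now let $b\in Q$. The set $(-b)\boxplus Q$ contains $0$. It contains each $x\in Q$, because $b\boxplus x\subseteq Q$. It contains $-x$ as well, because $b\in x\boxplus Q$. So this set is all of $H$. If $-b$ were a term of $\gamma$, then $\gamma+\sigma$ would be null. Hence all terms of $\alpha$ lie in $Q$, and $\alpha$ is not null at the real place $(G,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $H$ is perfect, then (1) holds by Proposition~\ref{prop:long}, and (2) is clear.

Conversely, assume (1) and (2). Let $X$ be a vector and $Y$ a covector of an $H$-matroid. By (M3) we may assume that they have no zero entries. If the ground set has fewer than $n^3$ elements, then $X\cdot Y$ is null by (2). Otherwise $X\cdot Y$ has at least $n^3$ terms. It is totally indefinite by Theorem~\ref{thm:easy}, and hence null by (1).

As for the algorithm, fields are perfect, and (2) is a finite check. By Lemma~\ref{lem:Omega}, lowering a multiplicity greater than $n^3$ to $n^3$ changes neither the hypersum nor the set of terms. So (1) is a finite check too.
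\end{proof}

\section{Comparison with the work of Baker--Zhang and Br\"ocker--Prestel}\label{sec:comparison}

Building on \cite{DW}, Baker and Zhang \cite[Theorem 4.1]{BZ} prove that a tract is perfect if it satisfies the following rule.
\begin{itemize}
\item[(MSF)] Whenever $\alpha+\gamma$ and $\beta-\gamma$ are null, $\gamma$ is zero or non-null, and $\alpha+\beta$ has at least four terms, the sum $\alpha+\beta$ is null.
\end{itemize}
They show that this rule fails for the product of two sign hyperfields. The classification shows that products are not the only source of such failures, since (MSF) can fail for a single local tract.

\begin{ex}
Let $H=\Q((t))/(1+t^2\Q[[t]])$, and let $a,b\in H$ be the classes of $1+2t$ and $t+t^2$. Put
\[
\gamma=1-a,\qquad\alpha=t+t,\qquad\beta=-t-b.
\]
By Example~\ref{ex:krasner}, the sums $\alpha+\gamma$ and $\beta-\gamma$ are null, while $\gamma$ and $\alpha+\beta$ are not. So $H$ fails (MSF). It is perfect by Theorem~\ref{thm:easy}. It also does not embed, with the induced null set, in a product of stringent hyperfields. Indeed, $\gamma^2$ is null and $\gamma$ is not, whereas in a stringent hyperfield a non-null sum is single-valued \cite[Proposition 2.4]{BZ} and has a non-null square.
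\end{ex}

The form of Theorem~\ref{thm:main} is modeled on the Br\"ocker--Prestel principle \cite{Br}, \cite[Theorem 8.12]{Pr}. That theorem tests whether some multiple of a quadratic form over a formally real field is isotropic, using real closures and henselizations. Its proof attaches a valuation to a semiordering, and our use of the maximal sets $W$ and $Q$ is in the same spirit. In our setting there is no field arithmetic, and two families of graphs take its place. Parallel edges produce the preorder, and the complete graph on four vertices produces the signs.

Two cases are not settled here. First, for an infinite hyperfield that is not stable, Theorem~\ref{thm:main} gives a necessary condition for perfection but not a characterization. Second, consider a tract that neither has sums nor has characteristic one. Theorems~\ref{thm:easy} and~\ref{thm:precise} then show that (TA) makes $X\cdot Y$ stably null as soon as $X\cdot Y+k\theta(X\cdot Y)$ is null for some $k$. We do not know whether (TA) implies this last condition.

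\begin{thebibliography}{99}

\bibitem{An} L.~Anderson, \emph{Vectors of matroids over tracts}, J. Combin. Theory Ser. A 161 (2019), 236--270.

\bibitem{BB} M.~Baker and N.~Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. 343 (2019), 821--863.

\bibitem{BZ} M.~Baker and T.~Zhang, \emph{Fusion rules for pastures and tracts}, arXiv:2107.11700.

\bibitem{BL} R.~Bland and M.~Las Vergnas, \emph{Orientability of matroids}, J. Combin. Theory Ser. B 24 (1978), 94--123.

\bibitem{BP} N.~Bowler and R.~Pendavingh, \emph{Perfect matroids over hyperfields}, arXiv:1908.03420.

\bibitem{BS} N.~Bowler and T.~Su, \emph{Classification of doubly distributive skew hyperfields and stringent hypergroups}, J. Algebra 574 (2021), 669--698.

\bibitem{Br} L.~Br\"ocker, \emph{Zur Theorie der quadratischen Formen \"uber formal reellen K\"orpern}, Math. Ann. 210 (1974), 233--256.

\bibitem{Dr} A.~Dress, \emph{Duality theory for finite and infinite matroids with coefficients}, Adv. Math. 59 (1986), 97--123.

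\bibitem{DW} A.~Dress and W.~Wenzel, \emph{Perfect matroids}, Adv. Math. 91 (1992), 158--208.

\bibitem{ELP} R.~Elman, T.~Y.~Lam and A.~Prestel, \emph{On some Hasse principles over formally real fields}, Math. Z. 134 (1973), 291--301.

\bibitem{Kr} M.~Krasner, \emph{Approximation des corps valu\'es complets de caract\'eristique $p\neq0$ par ceux de caract\'eristique $0$}, Colloque d'alg\`ebre sup\'erieure (Bruxelles, 1956), 1957, 129--206.

\bibitem{LL} T.~Le and C.~Lowen, \emph{On the asymptotic behavior of finite hyperfields}, arXiv:2603.19205.

\bibitem{Pr} A.~Prestel, \emph{Lectures on formally real fields}, Lecture Notes in Math. 1093, Springer, 1984.

\bibitem{Te} B.~D.~H.~Tellegen, \emph{A general network theorem, with applications}, Philips Res. Rep. 7 (1952), 259--269.

\bibitem{Wi} H.~Wielandt, \emph{Unzerlegbare, nicht negative Matrizen}, Math. Z. 52 (1950), 642--648.

\end{thebibliography}

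\end{document}
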